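\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fs}{\mathfrak{s}}
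\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\wV}{\widehat{V}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title[Borel density and geometric Andr\'e--Oort]{Weakly special subvarieties and Borel density:\\ geometric Andr\'e--Oort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
The subvarieties of a Shimura variety in which the weakly special subvarieties of positive dimension are Zariski dense were determined by Ullmo, using the hyperbolic Ax--Lindemann theorem. Richard and Ullmo gave a second proof, based on Ratner theory and o-minimality. We give a short proof which uses no functional transcendence, no ergodic theory and no o-minimality. Its main step is to apply the Borel density theorem to the jets of an analytic set at a single point. The same step, with elementary o-minimality, also proves the theorem of Richard and Ullmo on arbitrary arithmetic quotients.
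\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The geometric part of the Andr\'e--Oort conjecture}

\subsubsection{Weakly special subvarieties}
For an algebraic group $\bH$ over $\Q$, we write $H=\bH(\R)^+$, and $\fh$ for the Lie algebra of $H$. Subvarieties are closed.

Let $\bG$ be a semisimple $\Q$-group whose symmetric space $X=G/K$ is Hermitian. As in \cite{RU}, there is no loss in taking $\bG$ adjoint. Let $x_0\in X$ be the point fixed by $K$. A point $x\in X$ is given by a morphism $h_x\colon\mathbb{S}\to\bG_\R$ from the Deligne torus, and $\Ad h_x(i)$ is the Cartan involution at $x$. Let $\Gamma\subset\bG(\Q)\cap G$ be a torsion-free arithmetic lattice. The \emph{arithmetic variety} $S=\Gamma\bs X$ is smooth and quasi-projective, and we write $\pi\colon X\to S$ for the projection.

\begin{definition}
An irreducible subvariety of $S$ is \emph{weakly special} if it is totally geodesic.
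\end{definition}

By Moonen \cite[Theorem 4.3]{Moonen}, such a subvariety has a presentation
\begin{equation}\label{eq:ws}
Z=\pi(Hx),
\end{equation}
where $\bH\subset\bG$ is a semisimple $\Q$-subgroup, normalised by $h_x$, none of whose $\Q$-simple factors has compact real points.

\subsubsection{Weakly special products}\label{sec:products}
Suppose that a semisimple $\Q$-subgroup of $\bG$, normalised by $h_x$, is the almost direct product of two $\Q$-subgroups $\bH_1$ and $\bH_2$. The quotients $S_i=(\Gamma\cap H_i)\bs H_ix$ are arithmetic varieties, and $(a_1x,a_2x)\mapsto a_1a_2x$, for $a_i\in H_i$, induces a finite morphism
\[
\psi\colon S_1\times S_2\longrightarrow S.
\]

\begin{definition}
A \emph{weakly special product} is a subvariety $\psi(S_1\times V_2)$, where $\dim S_1>0$ and $V_2\subset S_2$ is an irreducible subvariety of positive dimension.
\end{definition}

\subsubsection{Geometric Andr\'e--Oort}
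Our aim is a simple proof of the following result. It is due to Ullmo \cite{Ullmo}, and is the main theorem of \cite{RU}.

\begin{theorem}\label{T1}
Let $V\subset S$ be an irreducible subvariety. If the weakly special subvarieties of positive dimension contained in $V$ have Zariski dense union in $V$, then $V$ is weakly special or is a weakly special product.
\end{theorem}

\subsubsection{Approach}
Ullmo's proof rests on the hyperbolic Ax--Lindemann theorem \cite{KUY}. Later generalisations \cite{DR,BD,BKU} rest on Ax--Schanuel theorems. Baldi and Urbanik \cite{BU} avoid o-minimality by establishing a version in families of the differential Ax--Schanuel theorem of \cite{BCFN}. The proof of Richard and Ullmo \cite{RU} is dynamical. It uses the theorems of Ratner, Mozes--Shah and Daw--Gorodnik--Ullmo, Hausdorff limits of definable families, the definability of $\pi$ on Siegel sets, and a special case of Ax--Lindemann.

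Here the transcendence theorems and the dynamics are replaced by Lemma~\ref{lem:density}, whose proof takes a few lines. The results we quote are classical, and are stated in Section~\ref{sec:prelim}: Borel density, the finiteness of conjugacy classes of semisimple subalgebras, the algebraicity of Hodge bundles, and the Deligne--Andr\'e monodromy theorem. This Hodge theory is also needed in \cite{BU}, in addition to Ax--Schanuel.

\subsection{Invariant germs and strategy}
Let $\pi(Hgx_0)\subset V$ be weakly special, with $g\in G$, and put $L=g^{-1}Hg$. We consider the set $Y$ of those $z\in\bG(\CC)$ which carry the germ of $Lx_0$ at $x_0$ into $\pi^{-1}(V)$. It is invariant under $\Gamma$ on the left, and locally under $L$ on the right. The action
\[
h*z=h\,z\,(g^{-1}h^{-1}g)
\]
of $H$ fixes $g$, and the subgroup $\Gamma\cap H$ preserves the germ of $Y$ at $g$. This subgroup is Zariski dense, and the action on jets at a fixed point is algebraic. So all of $H$ preserves the germ. Cancelling the right translation, we find that the irreducible components of $Y$ through $g$ are invariant under \emph{left} translation by $H$.

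The quotient $\Gamma\bs Y$ is algebraic, so it has finitely many components, and only finitely many groups $L$ are needed. Under the hypothesis of Theorem~\ref{T1}, one of these invariant components dominates $V$. Then $H$ preserves a component of $\pi^{-1}(V)$, and the monodromy theorem gives the product decomposition. The same finiteness gives the intermediate theorem of \cite[\S1.2]{RU}.

\begin{theorem}\label{T2}
Let $(Z_n)$ be a sequence of weakly special subvarieties contained in a subvariety $V\subset S$. Along a subsequence, there are presentations $Z_n=\pi(H_nx_n)$ as in \eqref{eq:ws} and a $\Q$-subgroup $\bH_\infty\subset\bG$ without nontrivial rational characters, such that $\bH_n\subset\bH_\infty$ and $\pi(H_\infty x_n)\subset V$ for all $n$.
\end{theorem}

Several ideas used here come from earlier work. Obtaining vector fields that vanish at a point from Borel density on jets, and then subtracting the fields of a given action, is the mechanism of Gromov's centraliser theorem \cite{Gromov}, which builds on work of Zimmer. A similar use of stabilisers acting on germs occurs in Chai's work on Hecke orbits \cite{Chai}. Algebraic loci of the same kind as $\Gamma\bs Y$, in principal bundles over $S$, are used in \cite{BD,BU}. Showing that a stabiliser is normalised by monodromy is a familiar last step in functional transcendence, see \cite{MPT}. What we have not found in the literature is the invariance statement, Proposition~\ref{prop:key}, and the proofs drawn from it.

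\subsection{General arithmetic quotients}\label{sec:general}
In this paragraph $\bG$ is any semisimple $\Q$-group, $\Gamma\subset\bG(\Q)\cap G$ is a torsion-free arithmetic lattice, and $M\subset G$ is a compact subgroup. The real analytic manifold $\Gamma\bs G/M$ has a semi-algebraic structure, defined by the Siegel sets relative to a maximal compact subgroup containing $M$ \cite[Theorem 1.1]{BKT}.

A connected $\Q$-subgroup $\bH$ is \emph{of type $\cH$} if its radical is unipotent and no $\Q$-simple factor of its semisimple quotient has compact real points. For such a group and $g\in G$, the image $[H,g]$ of $Hg$ in $\Gamma\bs G/M$ is called a \emph{homogeneous subset}. Our method also proves the theorem of \cite[\S1.3]{RU}.

\begin{theorem}\label{T3}
Let $V\subset\Gamma\bs G/M$ be a closed real analytic subset, definable in some o-minimal expansion of the real field. Let $(Z_n)$ be a sequence of homogeneous subsets contained in $V$. Along a subsequence, there are presentations $Z_n=[H_n,g_n]$ and a subgroup $\bH_\infty$ of type $\cH$ such that $\bH_n\subset\bH_\infty$ and $[H_\infty,g_n]\subset V$ for all $n$.
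\end{theorem}

This is the dynamical input of the application to variations of Hodge structure in the appendix of \cite{RU}. We do not repeat that application.

\subsection{Organisation of the text}
Section~\ref{sec:prelim} collects the classical results. Section~\ref{sec:germs} proves the lemma on invariant germs, and Section~\ref{sec:frames} applies it to the sets $Y$. Theorems~\ref{T2} and~\ref{T1} are proved in Section~\ref{sec:AO}. The appendix, on which nothing else depends, proves Theorem~\ref{T3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic continuation}
By \emph{analytic continuation} we mean the following fact. If an analytic map, defined on a connected real analytic manifold, sends a nonempty open set into a closed analytic subset of its target, then its whole image lies in that subset. Recall also that the smooth locus $C^{\mathrm{reg}}$ of an irreducible complex analytic set $C$ is connected and dense.

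\subsection{Groups of type \texorpdfstring{$\cH$}{H}}\label{sec:typeH}
If $\bH$ is of type $\cH$, then $\Gamma\cap H$ is Zariski dense in $\bH$. For semisimple groups this is Borel's density theorem \cite{BorelDensity}. For unipotent groups it is elementary, and the Levi decomposition gives the general case.

The group $\bH$ generated by a family of connected $\Q$-subgroups $\bH_i$ is a connected algebraic $\Q$-subgroup, and $\fh$ is generated by the $\fh_i$ \cite[2.2 and \S7]{BorelLAG}. Hence $H$ is generated by the $H_i$. If the $\bH_i$ are of type $\cH$, so is $\bH$. Indeed, a connected $\Q$-group is of type $\cH$ exactly when all its $\Q$-morphisms to tori, and to groups with compact real points, are trivial.

\subsection{Semisimple subalgebras}\label{sec:richardson}
By Richardson \cite{Richardson}, the semisimple subalgebras of $\fg$ form finitely many conjugacy classes under $G$. We need a well-known refinement. Let $\theta$ be the Cartan involution at $x_0$.

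\begin{lemma}\label{lem:shapes}
The $\theta$-stable semisimple subalgebras of $\fg$ form finitely many conjugacy classes under $K$.
\end{lemma}

\begin{proof}
Suppose that $\fl$ and $\Ad(g)\fl$ are $\theta$-stable, and write $g=k\exp\xi$ with $k\in K$ and $\theta\xi=-\xi$. Then $e^{\ad\xi}\fl$ is $\theta$-stable, so it equals $e^{-\ad\xi}\fl$, and $e^{2\ad\xi}$ preserves $\fl$. As $\ad\xi$ is diagonalisable over $\R$, it preserves $\fl$ too. Thus $\Ad(g)\fl=\Ad(k)\fl$.
\end{proof}

\subsection{Hodge theory}
The adjoint representation defines a polarised integral variation of Hodge structure on $S$, with flat bundle $(\cE,\nabla)$, where $\cE=\Gamma\bs(X\times\fg_\CC)$. Let $F_x$ be the Hodge filtration of $\fg_\CC$ at $x$. The Borel embedding $x\mapsto F_x$ identifies $X$ with an open subset of the flag variety $\bG(\CC)\cdot F_{x_0}$.

\begin{theorem}[{\cite[II.5.9]{Deligne}, \cite[Theorem 4.13]{Schmid}}]\label{thm:alg}
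The bundle $\cE$ has an algebraic structure for which $\nabla$, the Hodge filtration and all flat tensors are algebraic.
\end{theorem}

Let $V\subset S$ be an irreducible subvariety and $\tV$ an irreducible analytic component of $\pi^{-1}(V)$. The stabiliser $\Gamma_V$ of $\tV$ in $\Gamma$ is the monodromy group of $V^{\mathrm{reg}}$. Let $\bG_V$ be the identity component of its Zariski closure.

\begin{theorem}[{Deligne, Andr\'e \cite{Andre}; see \cite[3.6--3.7]{Moonen}, \cite[\S2.1]{UY}}]\label{thm:mono}
The $\Q$-group $\bG_V$ is semisimple. For $x\in\tV$, it is normalised by $h_x$, and $\tV\subset G_Vx$.
\end{theorem}

\section{Borel density at a fixed point}\label{sec:germs}

Let $W$ be a smooth algebraic variety over $k=\R$ or $\CC$, let $Y$ be any subset of $W(k)$, and let $w\in Y$. Let $(\cO,\fm)$ be the Noetherian local ring of germs of $k$-analytic functions at $w$, and $I\subset\cO$ the ideal of germs which vanish on $Y$ near $w$.

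\begin{definition}
A $k$-analytic vector field $D$ is \emph{tangent to the germ $(Y,w)$} if $DI\subset I$.
\end{definition}

Such fields form a Lie algebra. They have the usual description by flows.

\begin{lemma}\label{lem:flow}
Let $\phi_t$ be the local flow of $D$. Then $D$ is tangent to $(Y,w)$ if and only if each $f\in I$ satisfies $f(\phi_t(y))=0$ for all $(t,y)\in\R\times Y$ near $(0,w)$.
\end{lemma}

\begin{proof}
For sufficiency, differentiate at $t=0$. Conversely, let $f_1,\dots,f_r$ generate $I$. On some neighbourhood of $w$, they vanish on $Y$ and satisfy $Df_i=\sum_ja_{ij}f_j$. For $y\in Y$ near $w$, the functions $t\mapsto f_i(\phi_t(y))$ solve a linear differential system with zero initial value. They vanish as long as $\phi_t(y)$ stays in that neighbourhood.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\bH$ be of type $\cH$, and let $\bH_k$ act algebraically on $W$, fixing $w$. Suppose that each $\gamma\in\Gamma\cap H$ maps some neighbourhood of $w$ in $Y$ into $Y$. Then the vector fields induced by $\fh$ are tangent to $(Y,w)$.
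\end{lemma}

\begin{proof}
Since $w$ is fixed, $\cO/\fm^n$ is a finite-dimensional algebraic representation of $\bH_k$ for every $n$. The subspace $(I+\fm^n)/\fm^n$ is stable under $\Gamma\cap H$. By Zariski density it is stable under $\bH_k$, hence under $\fh$. A field $D$ induced by $\fh$ therefore satisfies
\[
DI\subset\bigcap_n\,(I+\fm^n)=I,
\]
by Krull's intersection theorem.
\end{proof}

\section{Frames on arithmetic varieties}\label{sec:frames}

\subsection{The variety of frames}
Put
\[
\Omega=\{z\in\bG(\CC): zx_0\in X\},\qquad p\colon\Omega\to S,\quad p(z)=\pi(zx_0).
\]
The open set $\Omega$ contains $G$ and is stable under left translation by $G$. The map $\Omega\to\Gamma\bs\Omega$ is a Galois covering, and $p$ factors through it. For $\xi\in\fg$, the holomorphic vector field $R_\xi$ with flow $z\mapsto z\exp(t\xi)$ descends to $\Gamma\bs\Omega$. The next statement is a form of the algebraicity of the standard principal bundle \cite{Milne}.

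\begin{lemma}\label{lem:frames}
The manifold $\Gamma\bs\Omega$ is an algebraic variety on which $p$ and the fields $R_\xi$ are algebraic.
\end{lemma}

\begin{proof}
Consider the pairs $(s,u)$, where $s\in S$ and $u\colon\fg_\CC\to\cE_s$ is an isomorphism of Lie algebras taking $F_{x_0}$ to the Hodge filtration. They form an algebraic variety by Theorem~\ref{thm:alg}, since the bracket is a flat tensor. Analytically, this variety is
\[
\Gamma\bs\{(x,z)\in X\times\Aut(\fg_\CC): zF_{x_0}=F_x\}.
\]
As $\bG(\CC)$ is the identity component of $\Aut(\fg_\CC)$, the quotient $\Gamma\bs\Omega$ is a union of its connected components. So $\Gamma\bs\Omega$ and $p\colon(s,u)\mapsto s$ are algebraic. The algebraic $1$-form $u^{-1}\nabla u$ lifts to the Maurer--Cartan form $z^{-1}dz$ on $\Omega$. It trivialises the tangent bundle, and the $R_\xi$ are constant in this trivialisation.
\end{proof}

\subsection{The frames attached to a subvariety}
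Fix a subvariety $V\subset S$. For a connected Lie subgroup $L\subset G$, define the $\Gamma$-invariant set
\[
Y_L=\{z\in\Omega: p(zl)\in V\text{ for all }l\in L\text{ near }1\}.
\]
It satisfies $p(Y_L)\subset V$, and has the following two properties.

\begin{enumerate}
\item[(Y1)] \emph{The set $\Gamma\bs Y_L$ is Zariski closed in $\Gamma\bs\Omega$.} Indeed, by Taylor's formula it is defined over an affine open subset of $S$ by the algebraic equations $R_\xi^m(f\circ p)=0$, where $m\geq0$, $\xi\in\fl$, and $f$ runs through the ideal of $V$.
\item[(Y2)] \emph{If $z\in Y_L$, and $(l_t)$ is a path in $L$ starting at $1$ with $zl_t\in\Omega$ for all $t$, then $zl_t\in Y_L$ for all $t$.} This is analytic continuation for $l\mapsto p(zl)$, on the connected component of $1$ in the open set $\{l\in L:zl\in\Omega\}$.
\end{enumerate}

By (Y1), $Y_L$ is a closed complex analytic subset of $\Omega$. Each of its irreducible components maps onto an irreducible component of the variety $\Gamma\bs Y_L$, and $\Gamma$ permutes transitively those with a given image. So they form finitely many $\Gamma$-orbits.

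\subsection{Invariance of the components}
The next statement is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $\bH$ be of type $\cH$ and $g\in G$, with $\pi(Hgx_0)\subset V$. Put $L=g^{-1}Hg$. Then $g\in Y_L$, and every irreducible component $C$ of $Y_L$ through $g$ satisfies $HC=C$.
\end{proposition}

\begin{proof}
We have $g\in Y_L$ because $gL=Hg$. The algebraic action $h*z=hzg^{-1}h^{-1}g$ of $\bH_\CC$ on $\bG_\CC$ fixes $g$. Let $\gamma\in\Gamma\cap H$, and choose a path $(l_t)_{0\leq t\leq1}$ in $L$ from $1$ to $g^{-1}\gamma^{-1}g$. The compact path $(gl_t)$ lies in $G\subset\Omega$, so $(zl_t)$ lies in $\Omega$ for $z$ near $g$. By (Y2),
\[
\gamma*z=\gamma zl_1\in Y_L\qquad\text{for all }z\in Y_L\text{ near }g.
\]
Lemma~\ref{lem:density} now shows that the vector fields of this action are tangent to $(Y_L,g)$.

The field induced by $\xi\in\fh$ is $D_\xi-R_\eta$, where $D_\xi$ has flow $z\mapsto\exp(t\xi)z$ and $\eta=\Ad(g^{-1})\xi\in\fl$. The field $R_\eta$ is tangent to $(Y_L,g)$, by (Y2) and Lemma~\ref{lem:flow}. Hence so is $D_\xi$. Applying Lemma~\ref{lem:flow} to local equations of $Y_L$, we get
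\[
\exp(t\xi)z\in Y_L\qquad\text{for all }(t,z)\in\R\times Y_L\text{ near }(0,g).
\]
Arbitrarily close to $g$ there are points of $C^{\mathrm{reg}}$ near which $Y_L$ coincides with $C$. So the map $\R\times C^{\mathrm{reg}}\to\Omega$, $(t,z)\mapsto\exp(t\xi)z$, sends a nonempty open set into $C$. By analytic continuation and density, $\exp(t\xi)C\subset C$ for all $t\in\R$. The elements $\exp(t\xi)$ generate $H$.
\end{proof}

\begin{corollary}\label{cor:finite}
There are finitely many sets $C_1,\dots,C_r$, each an irreducible component of some $Y_L$, with the following property. Every weakly special $Z\subset V$ has a presentation $Z=\pi(Hgx_0)$ as in \eqref{eq:ws} such that, for some $j$,
\[
g\in G\cap C_j\qquad\text{and}\qquad HC_j=C_j.
\]
In particular $Z\subset p(C_j)\subset V$.
\end{corollary}

\begin{proof}
In \eqref{eq:ws}, write $x=gx_0$ with $g\in G$. The Lie algebra of $L=g^{-1}Hg$ is semisimple and $\theta$-stable. By Lemma~\ref{lem:shapes}, after multiplying $g$ on the right by an element of $K$, the group $L$ belongs to a fixed finite list. Take for the $C_j$ representatives of the $\Gamma$-orbits of components of $Y_L$, for $L$ in this list. Replacing $(\bH,g)$ by $(\gamma\bH\gamma^{-1},\gamma g)$, with $\gamma\in\Gamma$, changes neither $Z$ nor $L$. We may thus assume that $g$ lies on a component $C_j$ of $Y_L$, and Proposition~\ref{prop:key} applies.
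\end{proof}

\section{Application: the geometric part of Andr\'e--Oort}\label{sec:AO}

\subsection{Proof of Theorem~\ref{T2}}
Write $Z_n=\pi(H_ng_nx_0)$ as in Corollary~\ref{cor:finite}, and pass to a subsequence on which $j$ is constant. Let $\bH_\infty$ be the group generated by the $\bH_n$. By \S\ref{sec:typeH}, it is of type $\cH$, so has no nontrivial character, and $H_\infty C_j=C_j$. Therefore $\pi(H_\infty g_nx_0)\subset p(C_j)\subset V$.\qed

\subsection{Proof of Theorem~\ref{T1}}
Apply Corollary~\ref{cor:finite} to the weakly special subvarieties of $V$ of positive dimension. Since $V$ is irreducible, those attached to one of the sets $C=C_j$ are already Zariski dense. Fix one of them, with group $\bH$. Then $H$ is not compact, $HC=C$, and $p(C)$ is Zariski dense in $V$.

\subsubsection{An invariant component of $\pi^{-1}(V)$}
As $C$ is irreducible, $Cx_0$ lies in an irreducible component $\tV$ of $\pi^{-1}(V)$. The image of $C$ in $\Gamma\bs\Omega$ is an algebraic variety dominating $V$. By generic smoothness, $Cx_0$ contains a nonempty open subset of $\tV$. Each $h\in H$ maps this open subset into $hCx_0=Cx_0\subset\tV$. By analytic continuation,
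\begin{equation}\label{eq:stable}
H\tV=\tV.
\end{equation}

\subsubsection{The product decomposition}
By \eqref{eq:stable} we have $\Gamma\cap H\subset\Gamma_V$, so $\bH\subset\bG_V$ by Borel density. Let $\bH_1\subset\bG_V$ be the $\Q$-subgroup generated by the $\gamma\bH\gamma^{-1}$, for $\gamma\in\Gamma_V$. Then $H_1\tV=\tV$. Moreover $\bH_1$ is normalised by $\Gamma_V$, hence is normal in $\bG_V$.

Fix $x\in\tV$. By Theorem~\ref{thm:mono}, $\bG_V$ is semisimple and normalised by $h_x$. It is thus an almost direct product $\bH_1\bH_2$ over $\Q$, and we have a finite morphism $\psi\colon S_1\times S_2\to S$ as in \S\ref{sec:products}. Here $\dim S_1>0$, because $H_1$ is not compact. The set
\[
B=\{s\in S_2:\psi(S_1\times\{s\})\subset V\}
\]
is Zariski closed. Again by Theorem~\ref{thm:mono}, the $H_1$-invariant set $\tV$ lies in $H_1H_2x$. It follows that $V=\psi(S_1\times B)$. As $V$ is irreducible and $\psi$ is closed, $V=\psi(S_1\times V_2)$ for an irreducible component $V_2$ of $B$. If $V_2$ is a point, $V$ is weakly special. Otherwise $V$ is a weakly special product.\qed

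\appendix

\section{Homogeneous subsets of general arithmetic quotients}

We prove Theorem~\ref{T3}, in the notation of \S\ref{sec:general}. The argument changes in two ways. The groups $g_n^{-1}H_ng_n$ can no longer be taken from a finite list, so we add parameters to $Y$. Also, the finiteness of components is replaced by the fact that a countable definable set is finite.

Let $\wV\subset G$ be the inverse image of $V$. It is closed, real analytic and left $\Gamma$-invariant. We use the definability of $V$ only in the following form: there is an open semi-algebraic set $\cF\subset G$, a finite union of Siegel sets, such that $\Gamma\cF=G$ and $\wV\cap\cF$ is definable. Choose presentations $Z_n=[H_n,g_n]$ with $g_n\in\cF$. Then $H_ng_n\subset\wV$.

\subsection{The set with parameters}
A Levi decomposition over $\Q$, and a rational basis of the Lie algebra of the unipotent radical, give
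\[
\fh_n=\fe_{n,1}\oplus\dots\oplus\fe_{n,d}
\]
as vector spaces, where each $\bE_{n,i}$ is of type $\cH$ and is semisimple or one-dimensional unipotent. The $\fe_{n,i}$ lie in finitely many $G$-conjugacy classes. For the semisimple ones, see \S\ref{sec:richardson}. The others reduce to this case: by Jacobson--Morozov they lie in copies of $\mathfrak{sl}_2(\R)$, in which all nilpotent lines are conjugate. Passing to a subsequence, we may assume that $d$ is constant and that
\[
g_n^{-1}E_{n,i}\,g_n=c_{n,i}\,L_i\,c_{n,i}^{-1},
\]
with $c_{n,i}\in G$ and connected semi-algebraic groups $L_1,\dots,L_d$ independent of $n$.

Let $P\subset G^d$ be the semi-algebraic set of those $c=(c_i)$ for which $\sum_i\Ad(c_i)\fl_i$ is a subalgebra. For $c\in P$, let $L(c)$ be the corresponding connected Lie subgroup, with its Lie group topology. Put
\[
Y=\{(z,c)\in G\times P: zL(c)\subset\wV\}\subset G^{1+d}.
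\]
This set contains $y_n=(g_n,c_{n,1},\dots,c_{n,d})$. It is stable under $(z,c)\mapsto(\gamma zl,c)$, for $\gamma\in\Gamma$ and $l\in L(c)$.

The map $(l_i)\mapsto\prod_ic_il_ic_i^{-1}$, from $\prod_iL_i$ to $L(c)$, is a submersion at the identity. By analytic continuation, a point $(z,c)\in G\times P$ lies in $Y$ if and only if $z\prod_ic_il_ic_i^{-1}\in\wV$ for all $l_i\in L_i$ near $1$. Hence the open subset $Y_\cF=Y\cap(\cF\times P)$ of $Y$ is definable.

\subsection{Local stabilisers}
Let $G$ act on $G^{1+d}$ by left translation on the first factor, and let $D_\xi$ be the vector field induced by $\xi\in\fg$. For $y\in Y$, consider the Lie algebra
\[
\fs(y)=\{\xi\in\fg: D_\xi\text{ is tangent to }(Y,y)\}.
\]

\begin{lemma}\label{lem:A1}
We have $\fh_n\subset\fs(y_n)$.
\end{lemma}

\begin{proof}
Fix $i$. For $e\in\bE_{n,i}$, put $\rho(e)=(g_nc_{n,i})^{-1}e\,(g_nc_{n,i})$, so that $\rho(E_{n,i})=L_i$. The formula
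\[
e*(z,c)=\bigl(e\,z\,c_i\,\rho(e)^{-1}c_i^{-1},\,c\bigr)
\]
defines an algebraic action over $\R$ on $\bG^{1+d}$. It fixes $y_n$, and $\Gamma\cap E_{n,i}$ preserves $Y$. By Lemma~\ref{lem:density}, the field induced by $\xi\in\fe_{n,i}$ is tangent to $(Y,y_n)$. This field is $D_\xi-D'$, where $D'$ has flow $(z,c)\mapsto(zc_i\rho(\exp t\xi)c_i^{-1},c)$. This flow preserves $Y$, so $D'$ is tangent to $(Y,y_n)$, and so is $D_\xi$. The $\fe_{n,i}$ span $\fh_n$.
\end{proof}

\begin{lemma}\label{lem:A2}
If $\xi\in\fs(y)$, there is a neighbourhood $U$ of $y$ in $Y$ such that $\exp(t\xi)U\subset Y$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Local equations of $\wV$, viewed as functions of the first coordinate, vanish on $Y$ near $y$. By Lemma~\ref{lem:flow}, there are $\varepsilon>0$ and an open neighbourhood $U$ of $y$ in $Y$ such that $\exp(t\xi)z\in\wV$ for $|t|<\varepsilon$ and $(z,c)\in U$. If $(z,c)\in U$, then $(zl,c)\in U$ for $l\in L(c)$ near $1$. So $(t,l)\mapsto\exp(t\xi)zl$ sends a nonempty open subset of $\R\times L(c)$ into $\wV$. By analytic continuation, $\exp(t\xi)zL(c)\subset\wV$ for all $t$.
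\end{proof}

\begin{lemma}\label{lem:A3}
The map $y\mapsto\fs(y)$ takes finitely many values on $Y_\cF$.
\end{lemma}

\begin{proof}
Embed $\bG^{1+d}$ in an affine space, and let $T_y$ be the linear span of the tangent cone of $Y$ at $y$. We claim that
\begin{equation}\label{eq:cone}
\xi\in\fs(y)\iff D_\xi(y')\in T_{y'}\text{ for all }y'\in Y\text{ near }y.
\end{equation}
The direct implication follows from Lemma~\ref{lem:A2}. Conversely, if an analytic function $f$ vanishes on $Y$ near $y$, then $df_{y'}$ vanishes on $T_{y'}$ for $y'\in Y$ near $y$. The right side of \eqref{eq:cone} then says that $D_\xi f$ vanishes on $Y$ near $y$.

For $y\in Y_\cF$, the right side of \eqref{eq:cone} is a first-order condition on the definable set $Y_\cF$. So the values $\fs(y)$, for $y\in Y_\cF$, form a definable subset of the Grassmannian of $\fg$. It remains to see that this subset is countable. For $U$ in a countable basis of open sets of $Y$, consider the vector space
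\[
\fs_U=\{\xi\in\fg: D_\xi(y')\in T_{y'}\text{ for all }y'\in U\}.
\]
By \eqref{eq:cone}, $\fs(y)$ is the directed union of the $\fs_U$ with $y\in U$. As $\fg$ has finite dimension, it is one of them.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
By Lemma~\ref{lem:A3}, we may assume that $\fs(y_n)=\fs$ is independent of $n$. Let $\bH_\infty$ be the group generated by the $\bH_n$. By \S\ref{sec:typeH} and Lemma~\ref{lem:A1}, it is of type $\cH$ and $\fh_\infty\subset\fs$. Lemma~\ref{lem:A2} gives $\exp(\xi)g_n\in\wV$ for all $\xi\in\fh_\infty$. By analytic continuation $H_\infty g_n\subset\wV$, that is, $[H_\infty,g_n]\subset V$.\qed

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem{BKT} B. Bakker, B. Klingler and J. Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. \textbf{33} (2020), 917--939; erratum, \textbf{36} (2023).

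\bibitem{BKU} G. Baldi, B. Klingler and E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. \textbf{235} (2024), 441--487.

\bibitem{BU} G. Baldi and D. Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628.

\bibitem{BD} G. Binyamini and C. Daw, \emph{Effective computations for weakly optimal subvarieties}, arXiv:2105.12760.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{BorelDensity} A. Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966), 78--89.

\bibitem{BorelLAG} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Chai} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. \textbf{121} (1995), 439--479.

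\bibitem{DR} C. Daw and J. Ren, \emph{Applications of the hyperbolic Ax--Schanuel conjecture}, Compositio Math. \textbf{154} (2018), 1843--1888.

\bibitem{Deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Mathematics 163, Springer, 1970.

\bibitem{Gromov} M. Gromov, \emph{Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem{KUY} B. Klingler, E. Ullmo and A. Yafaev, \emph{The hyperbolic Ax--Lindemann--Weierstrass conjecture}, Publ. Math. IH\'ES \textbf{123} (2016), 333--360.

\bibitem{Milne} J. S. Milne, \emph{Automorphic vector bundles on connected Shimura varieties}, Invent. Math. \textbf{92} (1988), 91--128.

\bibitem{MPT} N. Mok, J. Pila and J. Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. \textbf{189} (2019), 945--978.

\bibitem{Moonen} B. Moonen, \emph{Linearity properties of Shimura varieties. I}, J. Algebraic Geom. \textbf{7} (1998), 539--567.

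\bibitem{RU} R. Richard and E. Ullmo, \emph{\'Equidistribution de sous-vari\'et\'es faiblement sp\'eciales et o-minimalit\'e: Andr\'e--Oort g\'eom\'etrique}, with an appendix with J. Chen, arXiv:2104.04439.

\bibitem{Richardson} R. W. Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967), 92--110.

\bibitem{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Ullmo} E. Ullmo, \emph{Applications du th\'eor\`eme d'Ax--Lindemann hyperbolique}, Compositio Math. \textbf{150} (2014), 175--190.

\bibitem{UY} E. Ullmo and A. Yafaev, \emph{Algebraic flows on Shimura varieties}, arXiv:1610.01487.

\end{thebibliography}

\end{document}
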